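# Vertex Theorems for Capillary Drops without Corner Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finn and McCuan proved that a disk-type capillary surface on planar walls with at most two vertices is spherical. They obtained the same conclusion for three vertices under further conditions. We give one short proof of these theorems, which uses no regularity theory at the corners. An argument on level curves shows that the surface is continuous at each vertex, and continuity alone limits the Hopf differential to a simple pole there. The further conditions for three vertices are not needed.

## 1. Overview

Let a liquid drop be in equilibrium, without gravity, against finitely many planar walls. Its free surface $\mathcal S$ has constant mean curvature and meets each wall at a constant angle. Where the boundary of $\mathcal S$ passes from one wall to another, it has a *vertex*. The main theorems of Finn and McCuan [FM, Theorems 1 and 2] say that a disk-type free surface with at most two vertices is spherical. They do not require $\mathcal S$ to be smooth at the vertices, or even bounded near them, and this is the source of the difficulty.

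Let $D$ be the closed unit disk, let $v_1,\dots,v_V$ be points of $\partial D$, and put $D_v=D\setminus\{v_1,\dots,v_V\}$. Throughout, $\mathcal S$ is given by an immersion $X:D_v\to\mathbb R^3$ with unit normal $N$ and constant mean curvature $H$. As in the Smoothness Condition of [FM], $X$ is of class $C^2$ in suitable local parameters, up to the open boundary arcs. Each of these arcs is mapped into a plane, which $\mathcal S$ meets at a constant angle. The image of the arc is a *contact line*. At each $v_i$ we shall require one of the following.

**Hypothesis A.** *$X$ has a limit in $\mathbb R^3$ at $v_i$.*

**Hypothesis B.** *The planes carrying the two adjacent arcs bound a wedge of opening $2\alpha\in(0,\pi)$. With the edge as vertical axis, $X$ maps a deleted neighborhood of $v_i$ homeomorphically onto the graph of a function $u$ over a sector*
$$\Omega=\{x=(r\cos\theta,r\sin\theta):\ 0<r\le R,\ 0\le\theta\le2\alpha\},$$
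*with $r\to0$ at $v_i$. The contact angles $\gamma_1$ on $\theta=0$ and $\gamma_2$ on $\theta=2\alpha$ satisfy*
$$|\gamma_1-\gamma_2|<\pi-2\alpha,\qquad|\gamma_1+\gamma_2-\pi|\le2\alpha.\tag{1}$$

Our Hypothesis A retains only the continuity from the hypothesis of that name in [FM]. It drops embeddedness and the reflection condition. Our Hypothesis B is their Vertex Condition together with their condition on the angles. It imposes no growth condition on $u$ and omits their Separation Condition. The inequalities (1) describe the interior of the Concus–Finn rectangle $\mathcal Q$ [CF2], together with the two open sides that [FM] admits only when $V=3$. They imply $0<\gamma_j<\pi$.

We shall prove that *if $V\le3$ and one of these hypotheses holds at each vertex, then $\mathcal S$ lies on a sphere or a plane*. The plane is excluded when $V\le2$ and the contact is transversal.

The use of a holomorphic quadratic differential in such questions is due to Hopf [Ho], and for surfaces with boundary to Nitsche [Ni]. To control this differential at a vertex, Finn and McCuan establish in turn:

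- boundedness of $u$, by a result of Lancaster and Siegel [LS];
- differentiability, by the methods of Simon [Si] and Tam [Ta];
- Hölder continuity of the gradient, following Lieberman and Miersemann;
- a bound on second derivatives, by a theorem of Azzam.

They then carry these estimates through a conformal map of the corner. Their Hypothesis A also calls for Alexandrov reflection, and three vertices call for a separate comparison argument.

The closest later work is that of Choe [Ch], who treated up to three vertices by reflection and an index count; see also [EF]. Our final count is his, phrased in terms of poles. Choe also allows additional reentrant corners, but he starts from a compact surface with piecewise smooth boundary and a definite angle at each vertex. To apply his theorem under the hypotheses of [FM], one must therefore still establish regularity at the corners. The results of [JWXZ] on drops in a wedge likewise assume smoothness, as well as embeddedness.

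Our simplification is to remove this regularity theory. We never show that $\mathcal S$ has a tangent plane or an angle at a vertex. The outside results we use are classical: the basic equations and interior analyticity of surfaces of constant mean curvature, Sard's theorem, the coarea formula, maximum principles, isothermal parameters, and the uniformization of spheres and annuli.

Section 2 sets up the argument, and Section 3 shows that it must stop at three vertices. Section 4 contains the proofs, and Section 5 draws the consequences for three walls.

## 2. Outline of proof

The induced metric is of class $C^1$. By the theorems of Korn–Lichtenstein and Kellogg, each point of $D_v$ therefore has a $C^1$ isothermal parameter $w$. It ranges over a disk, or over a half-disk with the contact line on the real axis. At interior points, $X$ is real analytic in this parameter.

Write the metric as $E|dw|^2$, and let $l,m,n$ be the coefficients of the second fundamental form. That form is a continuous tensor, so
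$$\varphi=\tfrac12(l-n)-im$$
is continuous up to the contact lines. With $\Delta$ the Euclidean Laplacian in $w$, the equations of Gauss give
$$\Delta X=2HEN,\qquad\Delta\log E=\frac{2|\varphi|^2}{E}-2H^2E.\tag{2}$$
By the equations of Codazzi, $\Phi=\varphi\,dw^2$ is a holomorphic quadratic differential in the interior. Its zeros are the umbilics [Ho].

Along a contact line on a wall with unit normal $e$, the product $N\cdot e$ is constant. The tangential derivatives $N'$ and $X'$ are thus both orthogonal to $N$ and to $e$. Hence $N'$ is a multiple of $X'$; if $N=\pm e$, it is zero. This is Joachimsthal's theorem that the contact line is a curvature line. It means that $m=0$, so that $\varphi$ is real on the real axis.

Let $\widehat{\mathcal S}$ be the Riemann surface obtained by gluing $D_v$ to its mirror image along the open boundary arcs. Topologically it is a sphere with $V$ points removed. By Schwarz reflection, $\Phi$ extends holomorphically to $\widehat{\mathcal S}$. We shall prove two statements.

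(i) Hypothesis B implies Hypothesis A (Lemmas 4.1–4.3).

(ii) Under Hypothesis A, the corresponding end of $\widehat{\mathcal S}$ is conformally a punctured disk, and $\Phi$ has at most a simple pole at the puncture (Lemmas 4.4 and 4.5).

A nonzero meromorphic quadratic differential on the sphere has at least four poles, counted with multiplicity. So $\Phi\equiv0$ when $V\le3$.

## 3. The case $V=4$

Four simple poles can occur. For $0<\gamma<\pi/2$, consider the cylindrical graph $u=-\sqrt{1-x_2^2}$ over the rectangle $|x_1|\le1$, $|x_2|\le\cos\gamma$. It meets the four vertical walls alternately at the angles $\pi/2$ and $\gamma$. Both hypotheses hold at all four vertices, with strict inequalities in (1), and the surface is not spherical. This is a slight variant of Wente's example in [FM, Section 3].

## 4. The drop configuration; $V\le3$

### 4.1. Preliminary lemmas

In the first three lemmas we assume Hypothesis B. Direct the vertical axis so that $N$ points upward. Then $u\in C^2(\Omega)$ and
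$$\operatorname{div}Tu=2H,\qquad\nu_j\cdot Tu=\cos\gamma_j\ \text{ on the $j$th side},\qquad Tu=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}.\tag{3}$$
Here $\nu_1=(0,-1)$ and $\nu_2=(-\sin2\alpha,\cos2\alpha)$ are the outer normals of the two straight sides. Both (1) and (3) are preserved by the substitution
$$(u,H,\gamma_1,\gamma_2)\longmapsto(-u,-H,\pi-\gamma_1,\pi-\gamma_2).\tag{4}$$

**Remark.** We have $u\in C^2(\Omega)$ even if "graph" is taken to mean only that the projection is one-to-one. In that case the vertical component $N_3$ has one sign, say $N_3\ge0$, and does not vanish identically. Since $\Delta N_3=-|\nabla N|^2N_3\le0$, it is positive in the interior. At a zero of $N_3$ on a contact line, that line would be vertical and its conormal horizontal. The conormal is a principal direction, so the conormal derivative of $N_3$ would vanish, contrary to the boundary point lemma. Thus $N_3>0$ over all of $\Omega$.

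Write $p\wedge q=p_1q_2-p_2q_1$ and $\Omega_t=\Omega\cap\{r\le t\}$. The field $Tu-Hx$ is divergence free, so there is a function $\Psi$ on $\Omega$ with
$$d\Psi=(Tu-Hx)\wedge dx.$$
For $H=0$ this is the conjugate function used by Jenkins and Serrin [JS]. On the convex set $\Omega_t$, it has Lipschitz constant at most $1+|H|t$. It therefore extends to the origin, and we normalize it by $\Psi(0)=0$. By (3),
$$\Psi=r\cos\gamma_1\ \text{ on }\theta=0,\qquad\Psi=-r\cos\gamma_2\ \text{ on }\theta=2\alpha.\tag{5}$$

**Lemma 4.1.** *There is a constant $\kappa<1$ such that $|\Psi(x)|\le\kappa|x|$ near the origin.*

**Proof.** Otherwise there are points $x_k\to0$ with $\Psi(x_k)/|x_k|\to\pm1$, whose polar angles converge to some $\theta\in[0,2\alpha]$. By (4) we may take the sign to be $+$.

Fix $s>0$, and compare $x_k$ with the point on each side at distance $s|x_k|$ from the origin. In the limit, the Lipschitz bound and (5) give
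$$1-s\cos\gamma_1\le|e^{i\theta}-s|,\qquad1+s\cos\gamma_2\le|e^{i(2\alpha-\theta)}-s|.$$
Since $|e^{i\tau}-s|=1-s\cos\tau+O(s^2)$, letting $s\to0$ yields $\cos\theta\le\cos\gamma_1$ and $\cos(2\alpha-\theta)\le\cos(\pi-\gamma_2)$. All these angles lie in $[0,\pi]$, so
$$\theta\ge\gamma_1,\qquad2\alpha-\theta\ge\pi-\gamma_2.\tag{6}$$
Adding, we get $\gamma_2-\gamma_1\ge\pi-2\alpha$, contrary to (1). $\square$

The bounds (6) are those found by Lancaster and Siegel [LS] for the side fans of a discontinuous solution. Here they come from the Lipschitz bound alone.

Let $a$ be the vector with $a\cdot\nu_j=\cos\gamma_j$ for $j=1,2$, and put $\psi=\Psi-a\wedge x$. Then
$$d\psi=(Tu-a-Hx)\wedge dx,\qquad\psi=0\ \text{ on both sides and at the origin}.\tag{7}$$
The next lemma supplies a spherical or planar graph with the same data as $u$.

**Lemma 4.2.** *After $R$ is decreased, there is a smooth function $u_0$ on $\Omega$, with a finite limit at the origin, such that*
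$$Tu_0=a+Hx,\qquad|\nabla u_0|\le Cr^{-1/2}.$$

**Proof.** We take
$$u_0=-\frac1H\sqrt{1-|a+Hx|^2}\quad(H\ne0),\qquad u_0=\frac{a\cdot x}{\sqrt{1-|a|^2}}\quad(H=0).$$
It suffices to check that $1-|a+Hx|^2$ is at least a positive multiple of $r$ near the origin. Solving for $a$ gives
$$(1-|a|^2)\sin^22\alpha=\big[\cos(\gamma_1+\gamma_2-\pi)-\cos2\alpha\big]\big[\cos(\gamma_1-\gamma_2)+\cos2\alpha\big].$$
If both inequalities in (1) are strict, then $|a|<1$ and we are done.

In the remaining case we may assume by (4) that $\gamma_1+\gamma_2=\pi-2\alpha$. Then $a=-(\sin\gamma_1,\cos\gamma_1)$. Since $\gamma_1\le\gamma_1+\theta\le\pi-\gamma_2$, there is a $\delta>0$ with
$$a\cdot x=-r\sin(\gamma_1+\theta)\le-\delta r\quad\text{in }\Omega.$$
Join the two sides by a segment in $\Omega$ orthogonal to $a$. By (7) and Rolle's theorem, $a\cdot(Tu-a-Hx)=0$ at some point of it. At that point $H\,a\cdot x=a\cdot Tu-1<0$, so $H>0$. Hence, for small $r$,
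$$1-|a+Hx|^2\ge2H\delta r-H^2r^2\ge H\delta r.\qquad\square$$

**Lemma 4.3.** *The function $u$ has a finite limit at the origin. Thus Hypothesis B implies Hypothesis A.*

**Proof.** Put $g=u-u_0$, and let $\Gamma$ be the arc $r=R$ of $\Omega$. Call $c$ *regular* if it is a regular value of $g$ and of the restrictions of $g$ to $\Gamma$ and to the two sides, and is not taken at an endpoint of $\Gamma$. By Sard's theorem, almost every $c$ is regular.

For regular $c$, the set $\{g=c\}$ is a one-dimensional manifold, closed in $\Omega$. Its boundary lies on $\Gamma$ and the sides, and it meets $\Gamma$ in finitely many points. Orient it by the unit tangent $(-g_{x_2},g_{x_1})/|\nabla g|$, with arc length $s$. By (7) and the strict convexity of $p\mapsto\sqrt{1+|p|^2}$,
$$\frac{d\psi}{ds}=\frac{(Tu-Tu_0)\cdot(\nabla u-\nabla u_0)}{|\nabla g|}>0.\tag{8}$$
So no component is a closed curve. Each component is an arc, and each of its ends lies on $\Gamma$, lies on a side, or tends to the origin. At ends of the last two kinds $\psi$ vanishes, so by (8) at least one end lies on $\Gamma$.

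It follows that each regular level has finitely many components. It also follows that almost every point of the interval $g(\Omega)$ lies in the compact set $g(\Gamma)$, so $g$ is bounded.

Let $c_-$ and $c_+$ be the lower and upper limits of $g$ at the origin, and suppose that $c_-<c_+$. Let $c\in(c_-,c_+)$ be regular. Every $\Omega_t$ is connected, and therefore meets $\{g=c\}$. Hence one of the finitely many components of this level joins the origin to $\Gamma$.

Take $t<R$ so small that $|H|t<1$ and Lemma 4.1 holds in $\Omega_t$. Follow that component from the origin to its first point $P$ with $|P|=t$. This gives an arc $\sigma\subset\Omega_t$ of length at least $t$.

Put $G=1+2|\nabla u_0|$. Since $Tu\cdot\nabla u\ge|\nabla u|-1$ and $|Tu|<1$, we have $Tu\cdot\nabla g\ge|\nabla g|-G$. Along $\sigma$, therefore,
$$\frac{d\Psi}{ds}=\frac{(Tu-Hx)\cdot\nabla g}{|\nabla g|}\ge1-|H|t-\frac{G}{|\nabla g|}.$$
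We integrate over compact subarcs exhausting $\sigma$ and use Lemma 4.1:
$$\int_{\{g=c\}\cap\Omega_t}\frac{G}{|\nabla g|}\,ds\ \ge\ (1-|H|t)\,t-|\Psi(P)|\ \ge\ (1-\kappa-|H|t)\,t.$$
Now integrate over $c$. The coarea formula and Lemma 4.2 give
$$(c_+-c_-)(1-\kappa-|H|t)\,t\ \le\ \int_{\Omega_t}G\,dx\ =\ O(t^{3/2}).$$
This is impossible as $t\to0$. So $g$ has a finite limit at the origin, and so does $u$. $\square$

The conclusion of Lemma 4.3 is known; see [Si], [Ta], [LS], and the full classification of convex corners in [La]. The monotonicity used in (8) is the one behind the comparison principle of Concus and Finn [CF1].

We turn to statement (ii), for which the graph property is not needed. We begin with an interior estimate of the kind introduced by Heinz [He].

**Lemma 4.4.** *Let $X$ be a conformal immersion of the disk $|w-w_0|<d$, with constant mean curvature $H$. Suppose that $|X|\le\varepsilon$ and $2|H|\varepsilon\le1$. Then*
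$$d^2|\varphi(w_0)|\le C\varepsilon,$$
*where $C$ is an absolute constant.*

**Proof.** The left side is unchanged by translating and rescaling $w$, so let $w_0=0$ and $d=1$. By (2),
$$\Delta|X|^2=4E(1+H\,X\cdot N)\ge2E.\tag{9}$$
Put $F=Ee^{H^2|X|^2}$, so that $E\le F\le2E$. By (2) and (9), $\Delta\log F\ge2|\varphi|^2/E$. Since $\Delta F\ge F\,\Delta\log F$, we obtain
$$2|\varphi|^2\le\Delta F,\qquad0<F\le\Delta|X|^2.$$
Multiply each of these inequalities by a fixed nonnegative cutoff function, and integrate by parts twice. Together with the mean value inequality for the holomorphic function $\varphi$, this gives
$$|\varphi(0)|^2\le C_1\int_{|w|<1/4}|\varphi|^2\le C_2\int_{|w|<1/2}F\le C_3\int_{|w|<1}|X|^2\le\pi C_3\,\varepsilon^2.\qquad\square$$

**Lemma 4.5.** *If Hypothesis A holds at $v_i$, then the corresponding end of $\widehat{\mathcal S}$ is conformally a punctured disk, and $\Phi$ has at most a simple pole at the puncture.*

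**Proof.** Translate so that $X\to0$ at $v_i$. Choose a small deleted half-disk about $v_i$ on which $X$ is bounded and $2|H||X|\le1$. Its double is conformally an annulus $\rho<|w|<1$, with $\rho\ge0$ and with $v_i$ at the inner end.

The reflection of the double is an anticonformal automorphism preserving each end. After a rotation it is therefore $w\mapsto\bar w$. Thus we may regard $X$ as defined on
$$U=\{\rho<|w|<1,\ \operatorname{Im}w>0\},$$
with $X\to0$ uniformly as $|w|\to\rho$. The function $\varphi$ is holomorphic on the whole annulus, and $\varphi(\bar w)=\overline{\varphi(w)}$.

We first show that $\rho=0$. Where $X\ne0$, put $q=X\cdot N/|X|^2$. From (9) and the identity $|\nabla|X|^2|^2=4E\big(|X|^2-(X\cdot N)^2\big)$ we find
$$\Delta\log|X|=2E(q^2+Hq)\ge-\tfrac12H^2E.$$
So by (9) the function $f=\log|X|+H^2|X|^2$, taken as $-\infty$ at zeros of $X$, is subharmonic in $U$. It is bounded above by some $M$, and it tends to $-\infty$ as $|w|\to\rho$.

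The function $h=(|w|^{-2}-1)\operatorname{Im}w$ is positive and harmonic in $U$, and it vanishes on the real axis and on $|w|=1$. If $\rho>0$, then $h$ is bounded, and the maximum principle gives $f+\lambda h\le M$ for every $\lambda>0$. This forces $X\equiv0$, which is absurd. Hence $\rho=0$.

For $w\in U$ near $0$, apply Lemma 4.4 to the disk with center $w$ and radius $\operatorname{Im}w$. The supremum of $|X|$ on this disk tends to zero with $w$. Using the symmetry of $\varphi$, we get
$$(w-\bar w)^2\varphi(w)\to0\qquad\text{as }w\to0\tag{10}$$
in the full punctured disk.

Let $\varphi=\sum b_kw^k$ be the Laurent expansion. On the circle $w=te^{i\theta}$ we have $(w-\bar w)^2=w^2-2t^2+t^4w^{-2}$, and so
$$\frac1{2\pi}\int_0^{2\pi}(w-\bar w)^2\varphi(w)\,w^{-k-2}\,d\theta=b_k-2t^2b_{k+2}+t^4b_{k+4}.$$
Let $k\le-2$ and $t\to0$. The left side tends to $0$ by (10), and the right side tends to $b_k$. Thus $b_k=0$ for all $k\le-2$. $\square$

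The use of $\log|X|$ follows the treatment of minimal surfaces by Beckenbach and Radó [BR]. Multiplying by a factor that vanishes where a contour crosses a line is a classical device of function theory; compare [Le].

### 4.2. Main theorems

**Theorem 1.** *If $V\le3$ and Hypothesis A or Hypothesis B holds at each vertex, then $\mathcal S$ lies on a sphere when $H\ne0$, and on a plane when $H=0$.*

**Proof.** By Lemma 4.3, Hypothesis A holds at every vertex. By Lemma 4.5, adding $V$ points to $\widehat{\mathcal S}$ gives a compact Riemann surface of genus zero, that is, the Riemann sphere. On it $\Phi$ is holomorphic, except for at most simple poles at the added points.

Choose a global coordinate $w$ in which these points $w_1,\dots,w_V$ are finite, and write $\Phi=\varphi\,dw^2$. Since $\Phi$ is regular at infinity, $\varphi=O(|w|^{-4})$ there. The function
$$\varphi(w)\prod_{i=1}^V(w-w_i)$$
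is entire and is $O(|w|^{V-4})$ at infinity. By Liouville's theorem it vanishes. Thus $\mathcal S$ is totally umbilic. $\square$

**Theorem 2.** *If in addition $V\le2$ and the contact angles lie in $(0,\pi)$, then $H\ne0$ and $\mathcal S$ lies on a sphere.*

**Proof.** Suppose that $\mathcal S$ lies in a plane $\Pi$. The map $X$ extends continuously to $D$, and on the interior of $D$ it is an open map into $\Pi$. There are at most two boundary arcs, and $\Pi$ meets their walls transversally. So $X(D)$ is a compact subset of $\Pi$ with interior points, whose boundary lies in at most two lines. It must then contain a whole component of the complement of those lines. Every such component is unbounded, a contradiction. $\square$

Theorem 2 contains Theorems 1 and 2 of [FM]. The latter also admits a closed surface of genus zero that touches no wall. That case is Hopf's theorem, which is the count above without doubling and without poles.

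## 5. The case $V=3$

For three vertices, Finn and McCuan treat an embedded surface in a trihedral angle with $H\ge0$, and an embedded surface in a triangular cylinder [FM, Theorems 3 and 4]. In both cases they assume the Vertex Condition and data satisfying (1). Theorem 1 therefore gives both results, in the following form.

**Corollary 5.1.** *Let $\mathcal S$ be an immersed disk-type capillary surface in a trihedral angle or a triangular cylinder, with three vertices, each satisfying Hypothesis B. Then $\mathcal S$ is spherical if $H\ne0$, and planar if $H=0$.*

No sign condition on $H$ appears, as was conjectured in [FM, Conjecture 1]. For surfaces sufficiently regular at the vertices, this is due to Choe [Ch].

## References

[BR] E. F. Beckenbach and T. Radó, *Subharmonic functions and minimal surfaces*, Trans. Amer. Math. Soc. 35 (1933), 648–661.

[Ch] J. Choe, *Sufficient conditions for constant mean curvature surfaces to be round*, Math. Ann. 323 (2002), 143–156.

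[CF1] P. Concus and R. Finn, *On capillary free surfaces in the absence of gravity*, Acta Math. 132 (1974), 177–198.

[CF2] P. Concus and R. Finn, *Capillary wedges revisited*, SIAM J. Math. Anal. 27 (1996), 56–69.

[EF] J. M. Espinar and I. Fernández, *Totally umbilical disks and applications to surfaces in three-dimensional homogeneous spaces*, arXiv:0907.5541.

[FM] R. Finn and J. McCuan, *Vertex theorems for capillary drops on support planes*, Math. Nachr. 209 (2000), 115–135. We follow the numbering of arXiv:math/9707217.

[He] E. Heinz, *On certain nonlinear elliptic differential equations and univalent mappings*, J. Analyse Math. 5 (1956/57), 197–272.

[Ho] H. Hopf, *Differential Geometry in the Large*, Lecture Notes in Math. 1000, Springer, 1983.

[JS] H. Jenkins and J. Serrin, *Variational problems of minimal surface type II*, Arch. Rational Mech. Anal. 21 (1966), 321–342.

[JWXZ] X. Jia, G. Wang, C. Xia and X. Zhang, *Heintze–Karcher inequality and capillary hypersurfaces in a wedge*, arXiv:2209.13839.

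[La] K. E. Lancaster, *A proof of the Concus–Finn conjecture*, Pacific J. Math. 247 (2010), 75–108.

[LS] K. E. Lancaster and D. Siegel, *Existence and behavior of the radial limits of a bounded capillary surface at a corner*, Pacific J. Math. 176 (1996), 165–194.

[Le] N. Levinson, *Gap and Density Theorems*, Amer. Math. Soc. Colloq. Publ. 26, 1940.

[Ni] J. C. C. Nitsche, *Stationary partitioning of convex bodies*, Arch. Rational Mech. Anal. 89 (1985), 1–19.

[Si] L. Simon, *Regularity of capillary surfaces over domains with corners*, Pacific J. Math. 88 (1980), 363–377.

[Ta] L.-F. Tam, *Regularity of capillary surfaces over domains with corners: borderline case*, Pacific J. Math. 124 (1986), 469–482.
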